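\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fl}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\Dem}{\operatorname{Dem}}
\newcommand{\SSu}{\operatorname{SS}}
\newcommand{\IC}{\mathrm{IC}}

\begin{document}

\title{Brick manifolds and the loop space of the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The open stratum of a brick manifold is a smooth affine variety, called a braid
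variety. It has a natural map to the based loop space of $G/B$. We show that this
map is highly connected once the word runs through all the generators many times.
If the braid of the word is divisible by the $k$-th power of the half twist, the
map is $(k-1)(h^\vee-1)$-connected, where $h^\vee$ is the dual Coxeter number. In
rational homology the range grows to $(k-1)(h-1)$, where $h$ is the Coxeter number.
For odd powers of the half twist both ranges are exact in every Lie type. This
computes, in a range, the homotopy groups and the integral homology of the largest
double Bruhat cell and of the varieties attached to multi-cluster complexes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Bott and Samelson used their towers of spheres in \cite{BS} to build cycles in flag
manifolds and in loop spaces. In \cite{E}, Laura Escobar studied the general fiber
of the map from a Bott-Samelson variety to $G/B$, and named it a brick manifold. She
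stratified it by the faces of a subword complex, and she identified the words for
which a maximal torus $T$ has a dense orbit. For longer words the open stratum is no
longer a torus. These strata are the braid varieties of Roger Casals, Eugene Gorsky,
Mikhail Gorsky and Jos\'e Simental \cite{CGGS}. Here we ask what takes the place of
the torus when the word is long, and we find that it is the loop space
$\Omega(G/B)\simeq T\times\Omega G$.

In Theorem \ref{main} we give a range in which a braid variety has the homotopy type
of $\Omega(G/B)$. Each half twist after the first one extends the range by
$h^\vee-1$, and it extends the range for rational homology by $h-1$. In Theorem
\ref{sharp} we prove that, for odd powers of the half twist, neither range can be
improved even by one. The results have the same form as Graeme Segal's theorem on
spaces of rational functions \cite{Se}. Corollaries \ref{betti} and \ref{multi} give
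the homotopy groups and Betti numbers, and apply them to the words of Ceballos,
Labb\'e and Stump \cite{CLS}.

The closest earlier work that we know concerns link homology. Matthew Hogancamp
\cite{H} computed the stable Khovanov--Rozansky homology of torus links, and Michael
Abel and Michael Willis \cite{AW} treated more general infinite positive braids. By
work of Galashin and Lam \cite{GL} and of Trinh \cite{T}, these results describe the
limit of the rational equivariant cohomology of braid varieties in type $A$. The
rational part of our theorems rests on Lusztig's $a$-function \cite{L} and on a
theorem of Bezrukavnikov, Finkelberg and Ostrik \cite{BFO}. Those tools do not apply
to coefficients in a finite field, which we need in order to reach homotopy groups,
and for such coefficients the answer is in fact different. We replace them by an
estimate on singular supports, in which $h^\vee-1$ enters as the smallest codimension
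of a proper Springer fiber. The same number governs the connectedness theorems for
subvarieties of $G/B$ \cite{Go}. Our use of local systems to prove sharpness is
modeled on the endoscopy of Lusztig and Yun \cite{LY}.

We do not determine the homotopy type beyond the stated range, and for most braids we
obtain only a lower bound on the connectivity. The results have no bearing on the
polytopality of subword complexes.

\section{Definitions and notation}

Let $G$ be a simple, simply connected complex group of rank $r$, with Borel subgroup
$B=TU$ and Weyl group $W$. Let $w_0$ be the longest element and $N$ its length, and
let $h$ and $h^\vee$ be the Coxeter and dual Coxeter numbers. We write $\Fl=G/B$. For
a simple reflection $s$ we have the simple root $\alpha_s$, the root subgroup
$x_s:\C\to U$ and the usual representative $\dot s\in G$. Multiplying along reduced
words gives representatives $\dot w$ of all $w\in W$.

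\subsection{Brick manifolds and braid varieties}

Let $Q=(q_1,\ldots,q_\ell)$ be a word in the simple reflections. A point of the
Bott-Samelson variety is a list of flags $(F_0=B/B,F_1,\ldots,F_\ell)$ in which
$F_{j-1}$ and $F_j$ are equal or in relative position $q_j$. Let $Y(Q)$ be the open
set where consecutive flags are distinct, and let $m:Y(Q)\to\Fl$ record the last
flag. We identify $Y(Q)$ with $\C^\ell$, so that
\[
m(t)=g(t)B,\qquad g(t)=x_{q_1}(t_1)\dot q_1\cdots x_{q_\ell}(t_\ell)\dot q_\ell .
\]

\begin{definition}
Suppose that the Demazure product $\Dem(Q)$ is $w_0$. The \defn{braid variety} of $Q$
is $X(Q)=m^{-1}(w_0B)$.
\end{definition}

This is the open stratum of the brick manifold of $Q$, so it is smooth and
irreducible of dimension $\ell-N$ \cite{E}. The variety $Y(Q)$, together with its map
to $\Fl$, depends only on the positive braid that $Q$ represents \cite{De}. We may
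therefore write braids in place of words. The \defn{half twist} $\Delta$ is the braid
of a reduced word for $w_0$. A \defn{sweep} is a word containing every simple
reflection.

Let $Y^\circ(Q)$ be the preimage of the open cell $Bw_0B/B$. Since $U$ acts simply
transitively on this cell, $Y^\circ(Q)\cong U\times X(Q)$. Define
$\tau:Y^\circ(Q)\to T$ by the condition $g(t)\in U\tau(t)\dot w_0U$.

\subsection{The map to the loop space}\label{loops}

As $Y(Q)$ is contractible, the homotopy fiber of $m$ is the based loop space
$\Omega\Fl$. The inclusion of the fiber in the homotopy fiber is the
\defn{comparison map}
\[
\kappa:X(Q)\longrightarrow\Omega\Fl .
\]
It is \defn{$\nu$-connected} if it is bijective on $\pi_i$ for $i<\nu$ and surjective
on $\pi_\nu$. We call it \defn{$\nu$-connected over $\Q$} if
$H_i(\Omega\Fl,X(Q);\Q)=0$ for all $i\le\nu$.

The space $G/U$ is homotopy equivalent to $G$, hence $2$-connected. The $T$-bundle
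$G/U\to\Fl$ gives $\Omega\Fl\simeq T\times\Omega G$, so $\pi_1(\Omega\Fl)$ is the
coroot lattice $\Lambda=\pi_1(T)$. For a field $\F$ and a character
$\chi:\Lambda\to\F^\times$, let $\cL_\chi$ be the corresponding local system on $T$
or on $\Omega\Fl$. By the K\"unneth formula,
\begin{equation}\label{acyclic}
H_*(\Omega\Fl;\cL_\chi)=0\qquad\text{if }\chi\ne1 .
\end{equation}
The map $t\mapsto g(t)U$ lifts $m$ to $G/U$. Hence the composite
$X(Q)\to\Omega\Fl\to T$ agrees with $\tau$, up to homotopy and an automorphism of
$T$. We normalize the projection to $T$ so that $\kappa^*\cL_\chi=\tau^*\cL_\chi$.

\subsection{Deodhar pieces}\label{pieces}

We recall the decomposition of \cite{D}. A point of $Y(Q)$ determines elements
$w_j\in W$ with $F_j\in Bw_jB/B$; to avoid a clash with $w_0$, we denote them by
$v_0=1,v_1,\ldots,v_\ell$. If the root $v_{j-1}\alpha_{q_j}$ is positive, then
$v_j=v_{j-1}q_j$, and we call $j$ an \defn{up step}. If it is negative, then either
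$v_j=v_{j-1}q_j$, a \defn{down step}, or $v_j=v_{j-1}$, a \defn{stay}. Every sequence
obeying these rules occurs. Its points form a locally closed piece isomorphic to
\[
\C^{\#\text{up steps}}\times(\C^\times)^{\#\text{stays}} .
\]
The pieces with $v_\ell=w_0$ partition $Y^\circ(Q)$. The Bruhat decomposition of
$\dot s\,x_s(z)\,\dot s$ in $SL_2$ shows that on such a piece
\begin{equation}\label{tau}
\tau=\text{constant}\cdot\prod_{\text{stays }j}(v_{j-1}\alpha_{q_j}^\vee)(z_j)^{\pm1},
\end{equation}
where $z_j\in\C^\times$ is the coordinate of the stay $j$.

\begin{lemma}\label{abelian}
The group $\pi_1(X(Q))$ is abelian.
\end{lemma}

\begin{proof}
The piece without down steps is Zariski open and dense in the smooth variety
$Y^\circ(Q)\simeq X(Q)$. Its fundamental group is abelian and maps onto
$\pi_1(Y^\circ(Q))$.
\end{proof}

\section{Braid varieties for $SL_n(\C)$}

In type $A$ the objects can be described by linear algebra, and $h=h^\vee=n$. The
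variety $X(\Delta^k)$ consists of the lists of complete flags $F_0,F_1,\ldots,F_k$ in
$\C^n$ that start at the standard flag, end at the opposite flag, and have any two
consecutive flags transverse.

\begin{example}
For $n=2$ we have lists of points of $\C\mathbb{P}^1$, going from $\infty$ to $0$, in
which consecutive points differ. Thus $X(\Delta)$ is a point,
$X(\Delta^2)=\C^\times$, and
\[
X(\Delta^3)\cong\{(x,y)\in\C^2:xy\neq1\}\simeq S^1\vee S^2 .
\]
The loop space is $\Omega S^2\simeq S^1\times\Omega S^3$, whose second homotopy group
is $\Z$. The second homotopy group of $S^1\vee S^2$ is $\Z[t^{\pm1}]$, so the
comparison map of $\Delta^3$ cannot be $3$-connected.
\end{example}

The next statement is a special case of Theorems \ref{main} and \ref{sharp}.

\begin{theorem}\label{typeA}
For $G=SL_n(\C)$ and $k\ge1$, the map $X(\Delta^k)\to\Omega\Fl$ is
$(k-1)(n-1)$-connected. If $k$ is odd, it is not $\bigl((k-1)(n-1)+1\bigr)$-connected.
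\end{theorem}

\begin{example}\label{bruhat}
Let $G^{w_0,w_0}=Bw_0B\cap B^-w_0B^-$ be the largest double Bruhat cell, where $B^-$
is the opposite Borel subgroup. The map $g\mapsto(gB,g\dot w_0B)$ identifies
$G^{w_0,w_0}/T$ with $X(\Delta^3)$. This $T$-bundle is trivialized by the torus
factor of $Bw_0B=U\dot w_0TU$, so $G^{w_0,w_0}\cong T\times X(\Delta^3)$ for any $G$.

For $SL_n(\C)$ the cell consists of the matrices whose lower left and upper right
corner minors are all nonzero. Theorem \ref{typeA} and Bott periodicity give, for
$2\le i<2n-2$,
\[
\pi_i\bigl(SL_n(\C)^{w_0,w_0}\bigr)\cong\pi_{i+1}(SU(n))\cong
\begin{cases}\Z&\text{if $i$ is even,}\\0&\text{if $i$ is odd.}\end{cases}
\]
\end{example}

\section{Braid varieties in arbitrary type}

Our method is to follow the homology of all the fibers of $m$ at once, as letters are
added to the word. This homology forms a complex of sheaves. We show that each sweep
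and each half twist moves the part of the complex that is not locally constant into
higher homological degree.

\subsection{The complex of a word}

We use algebraically constructible complexes of $\F$-vector spaces in the classical
topology. Our references are \cite{BBD} for perverse sheaves, and \cite{KS} for
singular supports $\SSu$ and vanishing cycles. A perverse sheaf on a connected
manifold is \defn{smooth} if it is a shifted local system. Smooth perverse sheaves are
closed under subquotients and extensions. On the simply connected spaces $G/U$ and
$\Fl$ they are constant. For a complex $K$, put
\[
\delta(K)=\sup\{i:\pH^i(K)\text{ is not smooth}\}.
\]

For $w\in W$ let $O_w=\{(gU,g'U):g^{-1}g'\in U\dot wU\}$. Its two projections
$p,q:O_w\to G/U$ are bundles of affine spaces of dimension $\ell(w)$. Define
\[
\cR_wK=Rq_!\,p^*K\,[2\ell(w)],\qquad \cR_Q=\cR_{q_\ell}\circ\cdots\circ\cR_{q_1}.
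\]
These operators fix constant sheaves, and $\cR_Q=\cR_w$ if $Q$ is a reduced word for
$w$. Filtering $K$ by its perverse truncations gives the following implication:
\begin{equation}\label{drop}
\delta(\cR_Q\,\pH^iK)\le-a\ \text{ for all }i\quad\Longrightarrow\quad
\delta(\cR_QK)\le\delta(K)-a .
\end{equation}

A complex $K$ on $G/U$ is \defn{monodromic} with character $\chi$ if its pullback
under the right action $G/U\times T\to G/U$ is isomorphic to $K\boxtimes\cL_\chi$. In
a local trivialization $V\times T$ of $G/U\to\Fl$ it is then of the form
$K_0\boxtimes\cL_\chi$. The perverse cohomology sheaves of $K$ are monodromic with the
same character. The complex $\cR_wK$ is monodromic with a $W$-conjugate character,
because $O_w$ is stable under a twisted diagonal action of $T$.

Fix $\chi$. Let $\pi:T\times\C^\ell\to G/U$ be the map $\pi(z,t)=z\,g(t)U$, and put
\[
K_Q=R\pi_!\,(\cL_{\chi^{-1}}\boxtimes\F)\,[2\ell+r-N].
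\]
The source of $\pi$ is the space of chains in $G/U$ that start in $B/U$ and take
their steps in $O_{q_1},\ldots,O_{q_\ell}$. Base change therefore gives
$K_{QQ'}=\cR_{Q'}K_Q$ for the concatenation $QQ'$. For the empty word, $K_\emptyset$
lies in perverse degree $N$.

Each $K_Q$ is monodromic, and its character is trivial only if $\chi$ is. It is also
equivariant for the left action of $U$, so its cohomology sheaves are locally constant
over the open cell. If $\Dem(Q)=w_0$, the fiber of $\pi$ over $\dot w_0U$ is
$\{(\tau(t)^{-1},t):t\in X(Q)\}$. Poincar\'e duality then gives
\begin{equation}\label{stalk}
H^{-N-r-i}(K_Q)_{\dot w_0U}\cong H_i(X(Q);\tau^*\cL_\chi).
\end{equation}

When $\chi=1$ everything descends to $\Fl$. Up to the shift by $r$ that preserves
perversity, $K_Q$ is the pullback of
\[
\bar K_Q=Rm_!\F\,[2\ell-N].
\]
We use the notation $\cR_w$ on $\Fl$ as well.

\subsection{The effect of sweeps and half twists}

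\begin{lemma}\label{sweep}
If $Q$ is a sweep and $P$ is a perverse sheaf on $G/U$, then $\delta(\cR_QP)\le-1$.
\end{lemma}

\begin{proof}
Write $S(P)\subset T^*G$ for the singular support of the pullback of $P$ to $G$. It
is a conic Lagrangian, and it is stable under right translation by $U$.

Let $s$ be a simple reflection. The maps $p,q:O_s\to G/U$ are smooth with connected
fibers of dimension one, so we can apply \cite[4.2.4--4.2.6]{BBD}. The functor $\cR_s$
is right $t$-exact. If $P'=\pH^0(\cR_sP)$, then $q^*P'[1]$ is a quotient of
$p^*P[1]$, and so it equals $p^*P''[1]$ for a quotient $P''$ of $P$.

Pull this equality back along the map $G\to O_s$, $g\mapsto(gU,g\dot sU)$. We obtain
$S(P'')=S(P')\,\dot s^{-1}$. Thus $S(P'')$ is stable under right translation by both
$U$ and $\dot sU\dot s^{-1}$. These two groups generate a group that contains the
copy of $SL_2$ attached to $s$, and in particular contains $\dot s$. Hence
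$S(P')=S(P'')$. This set is a union of components of $S(P)$, and each of its
components is stable under that copy of $SL_2$.

Apply this to the letters of $Q$ in turn. The complex $\cR_QP$ lies in perverse
degrees $\le0$, and $S(\pH^0(\cR_QP))$ is stable under the copy of $SL_2$ of every
simple root, hence under $G$. A conic Lagrangian stable under all right translations
is contained in the zero section. So $\pH^0(\cR_QP)$ is smooth.
\end{proof}

The next lemma is the main estimate. It holds for every field $\F$.

\begin{lemma}\label{twist}
If $P$ is a monodromic perverse sheaf on $G/U$, then
$\delta(\cR_{w_0}P)\le-(h^\vee-1)$.
\end{lemma}

\begin{proof}
We first express $\cR_{w_0}P$ as a proper pushforward. Since it is monodromic, it
suffices to study its restriction along a section $\sigma:V\to G/U$ over a Zariski
open set $V\subset\Fl$. Let $Z\subset\Fl\times V$ be the set of pairs of opposite
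flags. It is the complement of a divisor, so the inclusion $j:Z\to\Fl\times V$ is
affine. For $(x,y)\in Z$ there is a unique point $f(x,y)\in G/U$ above $x$ with
$(f(x,y),\sigma(y))\in O_{w_0}$.

Locally in $x$ we can write $P=P_0\boxtimes\cL_\chi[r]$ with $P_0$ perverse. Then
$f^*P[-r]=\mathrm{pr}_1^*P_0\otimes\mathcal M$ for a local system $\mathcal M$ of rank
one. It follows that $D=j_!f^*P[N-r]$ is perverse. Let $\rho:\Fl\times V\to V$ be the
projection. By base change,
\[
\sigma^*\cR_{w_0}P\,[-r]=R\rho_*D\,[N].
\]
So we must show that $\pH^i(R\rho_*D)$ is smooth when $i>N-(h^\vee-1)$.

Next we bound $\SSu(D)$. Identify $T^*_x\Fl$ with the nilradical $\mathfrak n_x$ of
the Borel subalgebra of $x$. The sheaf $j_!\mathcal M$ is constructible for the
stratification of $\Fl\times\Fl$ by $G$-orbits. Its singular support therefore lies in
the union of their conormal bundles, which is
\[
\{(x,y;-\eta,\eta):\eta\in\mathfrak n_x\cap\mathfrak n_y\}.
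\]
The covectors in $\SSu(\mathrm{pr}_1^*P_0)$ have the form $(\xi,0)$. The two sets meet
only in the zero section, so the singular support of the tensor product is contained
in their sum \cite[Proposition 5.4.14]{KS}. In particular,
\begin{equation}\label{springer}
(x,y;\xi,\eta)\in\SSu(D)\quad\Longrightarrow\quad
x\in\Fl_\eta:=\{x:\eta\in\mathfrak n_x\}.
\end{equation}
The Springer fiber $\Fl_\eta$ has dimension $N-\frac12\dim(G\cdot\eta)$ \cite{St}, and
a nonzero nilpotent orbit has dimension at least $2h^\vee-2$ \cite{W}. Hence
$\dim\Fl_\eta\le N-(h^\vee-1)$ for $\eta\ne0$.

Now let
\[
\Sigma=\{(y,\eta):(x,y;0,\eta)\in\SSu(D)\text{ for some }x\}.
\]
This is a closed conic isotropic subvariety of $T^*V$. It contains $\SSu(R\rho_*D)$,
and hence the singular supports of the perverse cohomology sheaves. Suppose that
$H=\pH^i(R\rho_*D)$ is not smooth. Choose a general point $(y,\eta)$ on a component of
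$\SSu(H)$ other than the zero section. It is a smooth point of $\Sigma$, and
$\eta\neq0$. Choose a holomorphic function $u$ near $y$, with $u(y)=0$, such that the
graph of $du$ meets $\Sigma$ only at $(y,\eta)$ and does so transversally. The stalk
at $y$ of the vanishing cycles $\phi_u(H)$ is the microlocal stalk of $H$ at
$(y,\eta)$, so it is nonzero.

The functor $\phi$ is $t$-exact and commutes with proper pushforward. It follows that
\[
H^i\bigl(\Fl\times\{y\},\ \phi_{u\circ\rho}(D)\bigr)\ne0 .
\]
By the choice of $u$ and by \eqref{springer}, the perverse sheaf
$\phi_{u\circ\rho}(D)$ is supported on $\Fl_\eta\times\{y\}$. Its hypercohomology
thus vanishes in degrees above $\dim\Fl_\eta$. Therefore $i\le N-(h^\vee-1)$.
\end{proof}

With rational coefficients one can do better. Let $\IC_v$ be the intersection complex
of $\overline{BvB/B}$, and let $J$ be the extension by zero of $\Q[N]$ from the open
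cell. On $B$-equivariant complexes on $\Fl$ we have $\cR_{w_0}K=K*J\,[N]$, where $*$
is convolution. We use three known facts about Lusztig's $a$-function \cite{L}.

\begin{enumerate}
\item[(A1)] The complex $\IC_v*\IC_{v'}$ is a sum of terms $\IC_z[i]$ with
$|i|\le a(z)$. This is the decomposition theorem together with the definition of $a$.
\item[(A2)] The elements $w_0s$, for $s$ simple, lie in one two-sided cell
$\mathbf c$. We have $a(z)\le a(\mathbf c)=N-(h-1)$ for all $z\ne w_0$. The
inequality is the monotonicity of $a$. The value is the lowest degree in which the
special representation of $\mathbf c$ occurs in the coinvariant algebra; that
representation is the sign twist of the reflection representation.
\item[(A3)] If $v\in\mathbf c$, every composition factor of $\pH^i(\IC_v*J)$ is
indexed by $\mathbf c\cup\{w_0\}$, and only $w_0$ occurs when $i\ne a(\mathbf c)$.
This is the exactness of the long intertwining functor on a cell, up to a shift by
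$a$ \cite[Proposition 4.1]{BFO}. Here $\{w_0\}$ is the only cell beyond $\mathbf c$.
\end{enumerate}

\begin{lemma}\label{rational}
If $P$ is a $B$-equivariant perverse sheaf of $\Q$-vector spaces on $\Fl$, then
$\delta(\cR_{w_0}P)\le-(h-1)$.
\end{lemma}

\begin{proof}
Filter $P$ and $J$ by simple objects and apply (A1) and (A2). The sheaf $\IC_{w_0}$ is
constant, so it does not contribute to $\delta$.
\end{proof}

\subsection{Connectivity of the comparison map}

We can now prove the first of the two main theorems.

\begin{theorem}\label{main}
Let $\kappa:X(Q)\to\Omega(G/B)$ be the comparison map.
\begin{enumerate}
\item If $Q$ is a concatenation of $b\ge N$ sweeps, then $\kappa$ is
$(b-N)$-connected.
\item Suppose that the braid of $Q$ is $\gamma\Delta^k\gamma'$, where $k\ge1$, the
braid $\gamma$ is positive, and $\gamma'$ is a product of $b\ge0$ sweeps. Then
$\kappa$ is $\bigl((k-1)(h^\vee-1)+b\bigr)$-connected, and it is
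$\bigl((k-1)(h-1)+b\bigr)$-connected over $\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $\Dem(Q)=w_0$. Write $X=X(Q)$, and let $\nu$ be the asserted
connectivity.

\emph{Step 1: we have $\delta(K_Q)\le-\nu$.} In case (1) this follows from
$\delta(K_\emptyset)=N$, Lemma \ref{sweep} and \eqref{drop}.

In case (2), consider first the braid $\gamma\Delta$. The fiber of $\pi$ over a point
above $y\in\Fl$ is the open subset of $Y(\gamma)$ on which the last flag is opposite
to $y$. It has dimension $|\gamma|$ or is empty, so all stalks of $K_{\gamma\Delta}$
lie in degrees $\le-N-r=-\dim G/U$. Hence $\delta(K_{\gamma\Delta})\le0$. Now apply
Lemma \ref{twist} a total of $k-1$ times, and Lemma \ref{sweep} a total of $b$ times.
This works for every $\F$ and $\chi$. For the rational assertion take $\F=\Q$ and
$\chi=1$, and use Lemma \ref{rational} in place of Lemma \ref{twist}.

\emph{Step 2: if $\delta(K_Q)\le-\nu$, then}
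\begin{equation}\label{relative}
H_i(\Omega\Fl,X;\cL_\chi)=0\qquad\text{for all }i\le\nu .
\end{equation}
Suppose first that $\chi\ne1$. A nonzero constant sheaf cannot be monodromic with a
nontrivial character, so $K_Q$ lies in perverse degrees $\le-\nu$. By \eqref{stalk},
$H_i(X;\tau^*\cL_\chi)=0$ for $i<\nu$. Together with \eqref{acyclic} this gives
\eqref{relative}.

Now let $\chi=1$. Factor $m$ as the inclusion of $Y(Q)$ in its mapping path space,
followed by the path fibration $e$. Put
\[
A=Rm_*\F\,[N],\qquad E=Re_*\F\,[N],\qquad C=\operatorname{Cone}(E\to A).
\]
The complex $E$ is bounded below. Its cohomology sheaves are constant, with the
finite-dimensional stalks $H^*(\Omega\Fl;\F)$. Both $Y(Q)$ and the path space are
contractible, so
\begin{equation}\label{nosections}
H^*(\Fl,C)=0 .
\end{equation}
Over the open cell $m$ is a trivial bundle. There the cohomology sheaves of $C$ are
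constant, and
\begin{equation}\label{cone}
H^{i-N}(C)_{w_0B}=H^{i+1}(\Omega\Fl,X;\F).
\end{equation}

The complex $A$ is Verdier dual to $\bar K_Q$. So $\pH^i(A)$ is constant for $i<\nu$,
and hence so is $\pH^i(C)$. Suppose that one of the latter is nonzero, and take the
least such $i$. Perverse sheaves on $\Fl$ have no hypercohomology below degree $-N$.
Therefore $H^{i-N}(\Fl,C)=H^{-N}(\Fl,\pH^iC)\ne0$, contradicting \eqref{nosections}.
So $C$ lies in perverse degrees $\ge\nu$, and \eqref{cone} gives \eqref{relative}.
This proves the rational assertion.

\emph{Step 3: from homology to homotopy.} Both spaces are connected and have CW models
with finitely many cells in each dimension. By \eqref{relative} for $\chi=1$ and all
fields, $H_i(\Omega\Fl,X;\Z)=0$ for $i\le\nu$. Both fundamental groups are abelian, by
Lemma \ref{abelian} and Section \ref{loops}. This settles the cases $\nu\le1$. For
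$\nu\ge2$ it shows that $\pi_1(X)=\Lambda$.

The relative cellular chains of the universal covers then form a complex of finitely
generated free $\Z[\Lambda]$-modules. Suppose that its first nonzero homology lies in
a degree $i\le\nu$. By Nakayama's lemma, the homology in degree $i$ remains nonzero
after tensoring the complex with some residue field $\F$ of $\Z[\Lambda]$. This
contradicts \eqref{relative} for the resulting character $\Lambda\to\F^\times$. The
relative Hurewicz theorem, applied to the universal covers, finishes the proof.
\end{proof}

\subsection{Sharpness of the ranges}

\begin{theorem}\label{sharp}
Let $k\ge1$ be odd, and let $\kappa$ be the comparison map of $\Delta^k$.
\begin{enumerate}
\item The map $\kappa$ is not $\bigl((k-1)(h-1)+1\bigr)$-connected over $\Q$.
\item The map $\kappa$ is not $\bigl((k-1)(h^\vee-1)+1\bigr)$-connected.
\end{enumerate}
\end{theorem}

\begin{proof}
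(1) Let $\F=\Q$, $\chi=1$ and $\nu=(k-1)(h-1)$. Let $\mathcal A$ be the Serre quotient
of the $B$-equivariant perverse sheaves on $\Fl$ by the constant ones. By Lemma
\ref{rational}, the functor $\Psi(P)=\pH^{-(h-1)}(\cR_{w_0}P)$ is right exact on
$\mathcal A$. Since $\bar K_\Delta=J$, we have
\[
\pH^{-\nu}(\bar K_{\Delta^k})\cong\Psi^{k-1}(J)\qquad\text{in }\mathcal A .
\]

Let $L=\IC_{w_0s}$ be the intersection complex of a Schubert divisor. Then
\[
\operatorname{Ext}^1(\IC_{w_0},L)=H^{1-N}(\Fl,L)\ne0,
\]
whereas $\operatorname{Ext}^*(J,L)=0$ because $L$ vanishes on the open cell. So the
kernel of $J\to\IC_{w_0}$ maps onto $L$. In other words, $L$ is a quotient of $J$ in
$\mathcal A$.

By (A3), $\cR_{w_0}^2L$ and $\Psi^2(L)$ have the same class in the Grothendieck group
of $\mathcal A$. On the Grothendieck group $\Z[W]$ of all $B$-equivariant perverse
sheaves, convolution with $J$ is multiplication by $\pm w_0$, whose square is $1$.
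Thus $\Psi^2(L)$ has the class of the simple object $L$, and $\Psi^2(L)\cong L$. Since
$k-1$ is even, $L$ is a quotient of $\pH^{-\nu}(\bar K_{\Delta^k})$ in $\mathcal A$.

Take $C$ as in the preceding proof, and let $M=\pH^\nu(C)$. Modulo constant sheaves,
$M$ is the dual of $\pH^{-\nu}(\bar K_{\Delta^k})$, so it contains $L$ in the quotient
category. Suppose that $\kappa$ is $(\nu+1)$-connected over $\Q$. By \eqref{cone}, $M$
vanishes on the open cell. It then has no constant composition factor, so $L$ is an
actual subobject of $M$.

The support of $M/L$ has dimension less than $N$, so $H^{-N}(\Fl,M/L)=0$. Also, $C$
lies in perverse degrees $\ge\nu$. These two facts give injections
\[
0\ne H^{1-N}(\Fl,L)\hookrightarrow H^{1-N}(\Fl,M)\hookrightarrow H^{\nu+1-N}(\Fl,C),
\]
contradicting \eqref{nosections}.

(2) If $G$ is simply laced, then $h=h^\vee$ and the claim follows from (1). Otherwise,
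view a character $\chi:\Lambda\to\C^\times$ as an element of the maximal torus of the
Langlands dual group. Put $\Phi_\chi=\{\alpha:\chi(\alpha^\vee)=1\}$. The
corresponding coroots form the root system of the centralizer of $\chi$. Choose $\chi$
as in the following table.
\[
\begin{array}{c|c|c|c}
G&\text{order of }\chi&\text{centralizer}&\text{positive roots outside }\Phi_\chi\\
\hline
B_r&2&C_1\times C_{r-1}&2r-2\\
C_r&2&D_r&r\\
F_4&2&B_4&8\\
G_2&3&A_2&3
\end{array}
\]
In each row the last entry is $h^\vee-1$. Let $\nu=(k-1)(h^\vee-1)$, and let $Q$
consist of $k$ reduced words for $w_0$. We will show that
$H_i(X(Q);\tau^*\cL_\chi)\ne0$ for some $i\le\nu$. By \eqref{acyclic}, this proves (2).

Consider the Deodhar piece that stays at step $j$ exactly when $v_{j-1}\alpha_{q_j}$ is
a negative root in $\Phi_\chi$. By \eqref{tau}, $\tau^*\cL_\chi$ is trivial on it. Let
$W_\chi$ be the group generated by the reflections in $\Phi_\chi$; it preserves
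$\Phi_\chi$. By induction, $v_j\in W_\chi\,q_1\cdots q_j$ for all $j$.

The first $N$ steps go up to $w_0$. From then on the Weyl chamber of $v_j$ never
crosses a wall of $\Phi_\chi$, because a first such crossing would be a down step with
root in $\Phi_\chi$. Since $k$ is odd, $v_\ell\in W_\chi w_0$. As $v_\ell$ and $w_0$
lie in the same chamber of $W_\chi$, we get $v_\ell=w_0$. So the piece lies in
$Y^\circ(Q)$.

A step $j>N$ fails to be a stay exactly when
$q_1\cdots q_{j-1}\alpha_{q_j}\notin\Phi_\chi$. Along each of the $k$ reduced words,
these roots run once through the positive roots, up to sign. So there are $\nu$ such
steps. They lead from $w_0$ back to $w_0$, so half of them are down steps. The piece
therefore has dimension $\ell-\nu/2$.

Since $\chi$ has finite order, $H^*_c(Y^\circ(Q);\tau^*\cL_\chi)$ is a summand of the
compactly supported cohomology of a finite cover, and so it has a weight filtration.
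Its virtual weight polynomial is additive over the Deodhar pieces. A piece on which the
local system is nontrivial contributes $0$. Any other piece
$\C^a\times(\C^\times)^{a'}$ contributes $\mathsf q^a(\mathsf q-1)^{a'}$, where
$\mathsf q$ has weight $2$. These polynomials are monic, so their sum has degree at
least $\ell-\nu/2$.

The weights of $H^j_c$ are at most $j$. Hence $H^j_c(Y^\circ(Q);\tau^*\cL_\chi)\ne0$
for some $j\ge2\ell-\nu$. Poincar\'e duality and the equivalence
$Y^\circ(Q)\simeq X(Q)$ give the claim.
\end{proof}

\subsection{Homotopy groups, Betti numbers and multi-cluster words}

Let $e_1,\ldots,e_r$ be the exponents of $W$. By a theorem of Bott \cite{Bo}, the
homology of $\Omega G$ is torsion-free, with Poincar\'e series
$\prod_j(1-t^{2e_j})^{-1}$. Theorem \ref{main} therefore has the following
consequence.

\begin{cor}\label{betti}
Suppose that the braid of $Q$ is $\gamma\Delta^k$, with $\gamma$ positive and $k\ge1$.
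\begin{enumerate}
\item For $2\le i<(k-1)(h^\vee-1)$ we have $\pi_i(X(Q))\cong\pi_{i+1}(G)$.
\item For $i<(k-1)(h^\vee-1)$ the group $H_i(X(Q);\Z)$ is torsion-free.
\item For $i<(k-1)(h-1)$ the $i$-th Betti number of $X(Q)$ is the coefficient of $t^i$
in
\[
\frac{(1+t)^r}{(1-t^{2e_1})\cdots(1-t^{2e_r})}.
\]
\end{enumerate}
\end{cor}

The braid $\Delta^2$ gives the largest open Richardson variety. By Example
\ref{bruhat}, the braid $\Delta^3$ gives $\pi_i(G^{w_0,w_0})\cong\pi_{i+1}(G)$ for
$2\le i<2h^\vee-2$. In type $E_8$ this covers the degrees from $2$ to $57$.

Finally, let $c$ be a reduced word for a Coxeter element. Let $Q_n$ consist of $n$
copies of $c$, followed by the $c$-sorting word of $w_0$. The subword complex of $Q_n$
is the multi-cluster complex of \cite{CLS}, which in type $A$ is a multiassociahedron.

\begin{cor}\label{multi}
Write $n=dh+b$ with $0\le b<h$. The comparison map of $Q_n$ is
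$\bigl(2d(h^\vee-1)+b\bigr)$-connected, and it is $\bigl(2d(h-1)+b\bigr)$-connected
over $\Q$. If $h$ divides $n$, both numbers are exact.
\end{cor}

\begin{proof}
In the braid group $c^h=\Delta^2$, and conjugation by $\Delta$ permutes the
generators. So the braid of $Q_n$ is $\Delta^{2d+1}$ followed by $b$ sweeps. Apply
Theorems \ref{main} and \ref{sharp}.
\end{proof}

For $n=1$ the brick manifold is the toric variety of the generalized associahedron
\cite{E}. Its open torus accounts for the factor $T$ of
$\Omega(G/B)\simeq T\times\Omega G$. The factor $\Omega G$ appears, degree by degree,
as $n$ grows.

\end{document}
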